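\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\cal R}}
\newcommand{\B}{{\cal B}}
\newcommand{\M}{{\cal M}}
\newcommand{\Rb}{\overline{\cal R}}
\newcommand{\Bb}{\overline{\cal B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\begin{document}
\title{The Dressing of Cosmological Parameters is Bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smoothing an inhomogeneous space section by the Ricci flow `dresses' the
cosmological parameters through a volume effect and a curvature backreaction.
Buchert and Carfora expressed both through the unknown solution of the flow,
assumed to converge. We bound both from above by unsmoothed data alone. The
bounds are sharp. They hold for every closed orientable section, every region
and every smoothing length, also when the flow passes through singularities,
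and they strictly improve the volume estimates of Hamilton and Perelman. For
nonnegative energy density and cosmological constant, smoothing over a length
$\ell$ enlarges a volume at most by $(1+2\ell^2H_*^2)^{3/2}$, where $H_*$ is a
cubic mean of the local Hubble rate.
\end{abstract}
\maketitle

Cosmological parameters are obtained by fitting a homogeneous geometry to a
Universe that is not homogeneous \cite{ellisstoeger}. Averaging the matter
variables \cite{buchert} accounts for only part of the mismatch, since the
geometry has to be smoothed as well. Buchert and Carfora
\cite{dressed,regional} did this with the Ricci flow. They found that the
`bare' parameters of a region and the `dressed' parameters of its smoothed
image differ by a {\em volume effect} and a {\em curvature backreaction}. They
also pointed out that a large volume effect could reconcile a dressed matter
parameter of $0.3$ with a bare one close to unity.

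Their relations do not say how large the two effects are: one would first have
to solve the flow, which need not converge or even stay regular. Later work
supplied a geometrical example \cite{quartet}, brought in Perelman's methods
\cite{carforabuchert}, and applied the flow to special classes of data
\cite{wiseman,zhanglindblom}. The general volume estimates of Ricci flow theory
\cite{hamilton,perelman} retain a single number of the initial geometry, a
minimum or a lowest eigenvalue. In a large section that number can be set by
one exceptional void. In this {\sl Letter} we derive inequalities in which
every part of the section counts with its own curvature and its own volume.

A simple picture suggests their form. Cut the section into small cells, and
pretend that each is part of a separate space of constant curvature. Smoothing
then inflates the negatively curved cells and shrinks the positively curved
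ones by known factors. Real cells are anisotropic, and they exchange curvature
with their neighbours. We shall show that both complications can only lower the
total volume. A single cell may still gain at the expense of others, but no
region gains more than the most negatively curved collection of separate cells
of the same size.

\section{Smoothed Cosmological Models}

Let $(\Sigma,g)$ be a smooth, closed, connected and orientable space section.
We set the speed of light to one. The Hamiltonian constraint ties the scalar
curvature $\R$ of the section to the energy density $\varrho$, the expansion
$\theta$ and the shear $\sigma$:
\begin{equation}
\R=16\pi G\varrho+2\Lambda+2\sigma^2-\tfrac23\theta^2 .
\label{constraint}
\end{equation}
The metric is smoothed by the Ricci flow $\partial_sg_{ab}=-2\R_{ab}$ for
$0\le s\le\beta$. With $\Box:=\partial_s-\Delta$ one has \cite{hamilton}
\begin{equation}
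\partial_s\,d\mu=-\R\,d\mu ,\qquad \Box\R=2\R^{ab}\R_{ab}.
\label{flow}
\end{equation}
To linear order about flat space this is a Gaussian filter of width
$\ell:=\sqrt{2\beta}$, the {\em smoothing length}. A space form of scalar
curvature $p$ evolves by $\dot p=\frac23p^2$. After a flow time $t$ its volume
has changed by the factor
\begin{equation}
\Psi_t(p):=\left(1-\tfrac23\,t\,p\right)_+^{3/2},
\end{equation}
where $x_\pm:=\max(\pm x,0)$. This function is convex and nonincreasing in $p$.

For general data the flow becomes singular, but it has a continuation, the
{\em singular Ricci flow} of Kleiner and Lott \cite{kl}, which is unique
\cite{bk}. This is a four--manifold $\M$ with slices $\Sigma_s$,
$0\le s\le\beta$, where $\Sigma_0=\Sigma$ and later slices may be noncompact or
empty. The flow equation holds smoothly along the integral curves of
$\partial_s$, which we call {\em flow lines}; some of them may end before
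$s=\beta$. We need three of its properties (\cite{kl}, Def.~1.6, Sec.~5 and
Thm.~7.1). Constants may depend on $g$ and $\beta$.

(i) $\R$ is bounded below on $\M$, and its sublevel sets are compact.

(ii) Each point where $\R$ is large enough has a relatively compact backward
parabolic neighbourhood of radius ${\rm const}\cdot\R^{-1/2}$, whose geometry
is uniformly bounded after rescaling to unit size. In particular
$|\nabla\R|\le C\R^{3/2}$ there.

(iii) Each slice has finite volume, and almost all of its points lie on flow
lines that start in $\Sigma$.

A region is any measurable set $\B\subset\Sigma$ of positive volume $V_\B$. We
keep its material content fixed by attaching the matter to the flow lines, so
that its image $\Bb\subset\Sigma_\beta$ consists of the points reached from
$\B$. Mass on lines that end early is still assigned to the region. Writing
$\av{\cdot}$ for volume averages, we put
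\begin{equation}
\nu:=\frac{V_{\Bb}}{V_\B},\qquad
\Rb:=\av{\R}_{\Bb}=\av{\R}_\B\,\nu^{-2/3}-{\cal Q}^R .
\label{dressing}
\end{equation}
The last equality is the dressing relation of \cite{dressed}. We use it to
define the curvature backreaction ${\cal Q}^R$ for any $\beta$ with $\nu>0$.

In \cite{dressed,regional} the flow is run to its end, and the metric is
rescaled so that the volume of $\Sigma$ stays constant. This rescaling replaces
$\nu$ by $\nu/\nu_\Sigma$, where $\nu_\Sigma$ is the value for the whole
section. It leaves $\nu^{2/3}\Rb$ and $\nu^{2/3}{\cal Q}^R$ unchanged. We keep
the unit of length fixed instead, so that a loss of volume in a remote part of
$\Sigma$ is not booked as a gain in $\B$.

\section{Bounding the Dressing}

Let $\B^*$ be the most negatively curved part of $\Sigma$ of the size of $\B$:
it has volume $V_\B$, and no value of $\R$ on it exceeds a value outside it.
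Let $\beta>0$ and $\tau\ge0$ be arbitrary, and put $T:=\beta+\tau$. We have two
results.

{\em Regional bound.} Every region obeys
\begin{equation}
\nu\,\Psi_\tau(\Rb)\;\le\;\av{\Psi_T(\R)}_{\B^*}.
\label{regionalbound}
\end{equation}

{\em Global bound.} For a smooth one--form $X$ on $\Sigma$ put
$\R_X:=\R+2\dv X-|X|^2$. For $\B=\Sigma$ and every $X$,
\begin{equation}
\nu\,\Psi_\tau(\Rb)\;\le\;\av{w^6}_\Sigma\;\le\;\av{\Psi_T(\R_X)}_\Sigma .
\label{globalbound}
\end{equation}
Here $w$ is the positive solution on the bare section of
\begin{equation}
-4\Delta w+\R\,w=\frac{3}{2T}\left(w-w^5\right)
\label{elliptic}
\end{equation}
if the lowest eigenvalue $\lambda$ of $-4\Delta+\R$ is below $3/(2T)$, and
$w:=0$ otherwise. For $\tau=0$ and $w>0$, the equality
$\nu=\av{w^6}_\Sigma$ holds if and only if $g$ has constant curvature.

The left sides are read as zero if $\nu=0$, or if $\Rb=\infty$ and $\tau>0$.
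They contain only dressed quantities, while the right sides are computed from
the bare section. The free parameter $\tau$ interpolates between the two
effects. To separate them, define
\begin{equation}
\kappa:=\av{\R_-^{3/2}}_{\B^*}^{2/3}.
\label{kappa}
\end{equation}
Setting $\tau=0$ in (\ref{regionalbound}) and using Minkowski's inequality
bounds the volume effect:
\begin{equation}
\nu\le\av{\Psi_\beta(\R)}_{\B^*}\le\left(1+\tfrac13\ell^2\kappa\right)^{3/2}.
\label{volume}
\end{equation}
Dividing (\ref{regionalbound}) by $\tau^{3/2}$ and letting $\tau\to\infty$
bounds the curvature backreaction:
\begin{equation}
\nu^{2/3}\,\Rb\ge-\kappa ,\qquad
\nu^{2/3}{\cal Q}^R\le\av{\R}_\B+\kappa .
\label{curvature}
\end{equation}
Eq.~(\ref{curvature}) involves neither $\beta$ nor the normalization. It
therefore holds as it stands for the completely smoothed model of
\cite{dressed}, whenever that model exists. If its curvature is negative, then
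$\nu\le(\kappa/|\Rb|)^{3/2}$.

For $\B=\Sigma$ we may replace $\R$ by any $\R_X$ in (\ref{kappa}). Let
$4\Delta\Phi=\R-\av{\R}_\Sigma$, so that $\Phi$ is the Newtonian potential when
$g_{ab}\approx(1-2\Phi)\delta_{ab}$. The choice $X=-2\,d\Phi$ gives exactly
$\R_X=\av{\R}_\Sigma-4|\nabla\Phi|^2$. If $\av{\R}_\Sigma\le0$, it follows that
\begin{equation}
\nu^{2/3}{\cal Q}^R\le4\,\av{|\nabla\Phi|^3}_\Sigma^{2/3}.
\label{potential}
\end{equation}
Curvature fluctuations of any amplitude thus enter this bound only through the
field they generate.

Let us compare with what was known. Hamilton's maximum principle
\cite{hamilton}, extended to singular flows in \cite{kl}, gives
$\nu\le\Psi_\beta(\min\R)$. Perelman's inequality
$\dot\lambda\ge\frac23\lambda^2$ \cite{perelman,klnotes} gives
$\nu_\Sigma\le\Psi_\beta(\lambda)$. The latter is the case $X=-2\,d\ln\psi$ of
(\ref{globalbound}), where $\psi$ is the ground state, for then
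$\R_X\equiv\lambda$. Suppose these older bounds are not zero. Then
(\ref{regionalbound}) is strictly stronger than Hamilton's unless $\R$ is
constant almost everywhere on $\B^*$, and (\ref{globalbound}) is strictly
stronger than Perelman's unless $\R$ is constant.

One limiting case is known: for $\B=\Sigma$ and smooth flows with $\R\le0$,
Eq.~(\ref{curvature}) follows from the monotonicity of $\int|\R|^{3/2}d\mu$
\cite{leung}. For the whole section and a hyperbolic end state, the value of
the Yamabe invariant gives a stronger bound on $\nu^{2/3}\Rb$ \cite{klnotes}.
To our knowledge (\ref{regionalbound}) and (\ref{globalbound}) are new even for
smooth flows.

Both are equalities on space forms. The regional bound does not need
connectedness, and for $\tau=0$ and $\B=\B^*$ it is an equality on any disjoint
union of space forms. Such unions approximate every distribution of $\R$. On
the other hand, this distribution cannot bound $\nu$ from below. The
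scalar--flat Berger sphere shrinks to a point in finite flow time \cite{ij}, so
at given $\beta$ its rescaled copies realize every $\nu\in[0,1)$, while a flat
torus has $\nu=1$.

\section{Deriving the Bounds}

{\em A balance law.} Let a one--form evolve along the flow by
\begin{equation}
\partial_sX_a=\Delta X_a-\R_a{}^bX_b+qX_a ,
\label{Xflow}
\end{equation}
with a function $q$ to be chosen. The first two terms form the Hodge Laplacian,
which commutes with the divergence. Using also the contracted Bianchi identity,
we find
\begin{align}
\Box\dv X&=2\R^{ab}\nabla_aX_b+\dv(qX),\nonumber\\
\Box|X|^2&=-2|\nabla X|^2+2q|X|^2 .
\label{Xnorm}
\end{align}
Put $P:=\R_X$ and $D:=|X|^2-\dv X$. Together with (\ref{flow}) this gives
\[
\Box P=2|\R_{ab}+\nabla_aX_b|^2+2X\!\cdot\!\nabla q-2qD .
\]
For $q=0$ this identity is found in Streets \cite{streets}; for exact $X$, the
function $P$ is Perelman's weighted scalar curvature \cite{perelman}.

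The tensor $\R_{ab}+\nabla_aX_b$ has trace $P+D$. If $E$ is its trace--free
part, the first term equals $2|E|^2+\frac23(P+D)^2$. We cancel the cross term
by choosing $q=\frac23P$, which leaves
\begin{equation}
\Box P=\tfrac43X\!\cdot\!\nabla P+\tfrac23P^2+S ,
\label{Pflow}
\end{equation}
with $S:=2|E|^2+\frac23D^2\ge0$.

Next fix $b>0$ and a function $\phi$. Put $t:=b-s$, $y:=1-\frac23tp$ and
\begin{equation}
F(s,p):=y^{3/2}\,\phi(p/y)\quad\text{for } y>0 ,
\label{F}
\end{equation}
with $F:=0$ for $y\le0$. This is the amount of $\phi$ that a separate cell of
unit volume and curvature $p$ at time $s$ will carry at time $b$. With a prime
for $\partial_p$, it obeys $\partial_sF+\frac23p^2F'=pF$.

Suppose that $F(s,P)$ has compact support and that (\ref{Pflow}) holds there.
Omitting the volume element, we obtain
\begin{align*}
\frac{d}{ds}\int_{\Sigma_s}\!F=\int_{\Sigma_s}\!\Big[&F'\big(\Delta P
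+\tfrac43X\!\cdot\!\nabla P+S\big)\\
&+(P-\R)F\Big].
\end{align*}
Since $P-\R=2\dv X-|X|^2$, integration by parts yields the balance law
\begin{align}
\frac{d}{ds}\int_{\Sigma_s}\!F=-\int_{\Sigma_s}\!\Big[&F''|\nabla P|^2
+\tfrac23F'X\!\cdot\!\nabla P\nonumber\\
&+F|X|^2-F'S\Big].
\label{balance}
\end{align}
Our choices of $F$ will vanish at large curvature. This is why singularities
contribute no boundary terms.

{\em Proof of the regional bound.} The argument is a comparison of
concentrations, of the kind used for diffusion equations \cite{vazquez}. Take
$X=0$, so that $P=\R$.

For $x\in\Sigma$ and $s\le\beta$, let $r_s(x)$ be the scalar curvature on the
flow line of $x$. For $\beta<s\le T$ continue it by $\dot r=\frac23r^2$. Put
$J_s:=\exp(-\int_0^sr)$, and $J_s:=0$ once the line has ended or $r$ has blown
up. By (\ref{flow}), $J_s$ is the Jacobian of the flow for $s\le\beta$, and
$J_T=J_\beta\Psi_\tau(r_\beta)$. The corresponding quantities for separate
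cells are $r^0_s:=\R/(1-\frac23s\R)$ and $J^0_s:=\Psi_s(\R)$, with the bare
$\R$.

Let $0<b\le T$ and $k>-3/(2b)$, and choose $\phi(p)=(k-p)_+$. For $t>0$ and
$y>0$,
\[
F=\Big[\Big(k+\frac{3}{2t}\Big)y^{3/2}-\frac{3}{2t}\,y^{1/2}\Big]_+ .
\]
Thus $F$ is convex and nonincreasing in $p$, and it vanishes for
$p\ge k/(1+\frac23tk)$. The same holds at $t=0$, where $F=\phi$. By (i) its
support is compact. Averaging over $k$ with a narrow smooth weight makes $F$
smooth and keeps these properties. Hence (\ref{balance}) shows, after the
averaging is removed, that $\int_{\Sigma_s}F$ does not increase up to
$s=\min(b,\beta)$. At that time $J_sF(s,r_s)=J_b(k-r_b)_+$, so
\begin{equation}
\int_\Sigma J_b\,(k-r_b)_+\le\int_\Sigma J^0_b\,(k-r^0_b)_+ .
\label{concentration}
\end{equation}

Given $c>0$, choose $k_0$ with $\Psi_T(k_0)=c$. Put $c_s:=\Psi_s(k_0)>0$ and
$k_s:=k_0/(1-\frac23sk_0)$, noting that $k_s>-3/(2s)$. From
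$\partial_s(J_s/c_s)=(k_s-r_s)J_s/c_s$ we get
\begin{equation}
\Big(\frac{J_T}{c}-1\Big)_+\le\int_0^T\frac{J_s\,(k_s-r_s)_+}{c_s}\,ds ,
\label{line}
\end{equation}
which is trivially true where $J_T=0$. For $J^0$ and $r^0$, Eq.~(\ref{line}) is
an equality, because $r^0_s$ and $k_s$ solve the same differential equation and
cannot cross. Integrating over $\Sigma$, and using (\ref{concentration}) with
$b=s$ and $k=k_s$, gives
\[
\int_\Sigma(J_T-c)_+\le\int_\Sigma\big(\Psi_T(\R)-c\big)_+ .
\]
By continuity this also holds for $c=0$. Therefore
\[
\int_\B J_T\le c\,V_\B+\int_\Sigma\big(\Psi_T(\R)-c\big)_+ .
\]
For $c=\inf_{\B^*}\Psi_T(\R)$ the right side equals $\int_{\B^*}\Psi_T(\R)$.
The left side equals $\int_{\Bb}\Psi_\tau(\R)$, which is at least
$V_{\Bb}\Psi_\tau(\Rb)$ by Jensen's inequality. This proves
(\ref{regionalbound}).

{\em Carrying $X$ through singularities.} Let $X$ be given on $\Sigma$, and let
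$A>1+\max_\Sigma|\R_X|$. We claim that $X$ extends smoothly to $\M$ so that $P$
has compact sublevel sets and obeys (\ref{Pflow}) wherever $P<A$. To see this
we solve (\ref{Xflow}) with $q=q(P)$, where $q(p)$ is smooth, bounded, and
equal to $\frac23p$ for $|p|\le A$.

Let $j>\max_\Sigma\R$. By (i), we can divide $[0,\beta]$ into finitely many
intervals, over each of which $\{\R\le j+1\}$ lies inside a tube
$U_i\times[s_i,s_{i+1}]$ of flow lines, away from its side. Here $U_i$ is
compact, with smooth and possibly empty boundary. We solve on these tubes in
turn, with $X=0$ on $\partial U_i$. At each $s_i$ we first multiply the data by
a cutoff with values in $[0,1]$, equal to $1$ for $\R\le j$ and to $0$ for
$\R\ge j+1$.

The system is semilinear parabolic, and its nonlinear term is bounded by
$C|X|$, so each solution exists on its whole interval. By (\ref{Xnorm}) and the
maximum principle,
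\[
|X|\le e^{\beta\sup q}\max_\Sigma|X| ,
\]
independently of $j$. On $\{\R<j\}$ the pieces join to one solution. Regard
(\ref{Xflow}) as a linear system with a bounded potential $q$. Interior $L^p$
estimates then give local H\"older bounds on $X$ and $\nabla X$, hence on
$q(P)$, and Schauder estimates bound all higher derivatives. A subsequence thus
converges, as $j\to\infty$, to a smooth bounded solution on $\M$ with the given
initial value.

The same interior estimate, applied in the neighbourhoods (ii), gives
$|\nabla X|\le C\R^{1/2}$ for large $\R$. Hence
$|P-\R|\le C(1+|\R|)^{1/2}$, and $P$ inherits property (i).

Finally, $P\ge m:=\min_\Sigma\R_X$. Otherwise, for some
$0<\delta<1/(1+\beta)$, the function $P+\delta(1+s)$ would reach $m$ for a
first time, at a point that exists by compactness. There $|P|<A$, $\nabla P=0$
and $\Box P\le-\delta$, contradicting (\ref{Pflow}). So $q=\frac23P$ wherever
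$P<A$, and the claim follows.

{\em Proof of the global bound.} Assume first that $\tau>0$, and take also
$A>3/(2\tau)$. Choose $b=T$ and $\phi=1$, so that $F=\Psi_{T-s}(P)$ has compact
support in $\{P<A\}$. Write $F=u^3$ with $u:=y_+^{1/2}$. Where $u>0$ we have
$F'=-tu$, $F''=t^2/(3u)$ and $\nabla P=-3u\nabla u/t$. The integrand of
(\ref{balance}) then becomes a sum of squares:
\begin{equation}
\frac{d}{ds}\int_{\Sigma_s}\!u^3=-\!\int_{u>0}\!u\Big[|\nabla u+uX|^2
+2|\nabla u|^2+tS\Big].
\label{squares}
\end{equation}
This $F$ is only $C^1$. The integration by parts of $F'\Delta P$ is justified
by replacing $u$ in $F'$ with $(y_++\epsilon)^{1/2}-\epsilon^{1/2}$ and using
monotone convergence. We conclude that
\begin{equation}
\int_{\Sigma_\beta}\Psi_\tau(P)\le\int_\Sigma\Psi_T(\R_X).
\label{monotone}
\end{equation}

It remains to remove $X$ from the left side. For a compactly supported function
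$v$ on any slice, we have $y_+^{3/2}\ge\frac32v^2y-\frac12v^6$ and
\[
\int v^2\R_X=\int\big(\R v^2+4|\nabla v|^2-|vX+2\nabla v|^2\big).
\]
Consequently, for $t>0$,
\begin{equation}
\int\Psi_t(\R_X)\ge\int\Big[\tfrac32v^2-\tfrac12v^6
-t\big(4|\nabla v|^2+\R v^2\big)\Big],
\label{dual}
\end{equation}
with equality only if $y_+=v^4$ and $vX=-2\,dv$.

On $\Sigma_\beta$ take $t=\tau$ and $v=a\,\chi(\R/j)$. Here $a$ is a constant,
and the cutoff $\chi$ equals $1$ below $1$ and $0$ above $2$. If $\Rb<\infty$,
then (ii) gives $\int|\nabla v|^2\le C\int_{\R\ge j}\R\to0$ as $j\to\infty$.
Maximizing over $a$ in the limit turns the right side of (\ref{dual}) into
$V_{\Sigma_\beta}\Psi_\tau(\Rb)$. With (\ref{monotone}) and (iii) we obtain
\begin{equation}
\nu\,\Psi_\tau(\Rb)\le\av{\Psi_T(\R_X)}_\Sigma .
\label{allX}
\end{equation}
If $\Rb=\infty$ there is nothing to prove. The case $\tau=0$ follows from
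(\ref{monotone}) and (\ref{dual}) with $a=1$, by letting first $\tau\to0$ and
then $j\to\infty$.

We now minimize (\ref{allX}) over $X$. If $\lambda\ge3/(2T)$, the choice
$X=-2\,d\ln\psi$ gives zero. Otherwise a small multiple of $\psi$ is a
subsolution of (\ref{elliptic}) and a large constant is a supersolution, so a
smooth positive solution $w$ exists. Inserting $v=w$ and $t=T$ in (\ref{dual})
gives $\int_\Sigma\Psi_T(\R_X)\ge\int_\Sigma w^6$. Equality holds exactly for
$X=-2\,d\ln w$, for which $\Psi_T(\R_X)=w^6$. This proves
(\ref{globalbound}) and the uniqueness of $w$. If the optimal $\R_X$ is
constant, then so are $w$ and, by (\ref{elliptic}), $\R$. This proves the
strict improvement of Perelman's bound.

For the equality case, let $T=\beta$ and start from the optimal $X$, so that
$u=w^2>0$ at $s=0$. For a short time the flow is smooth and (\ref{squares})
applies. Its right side is negative at $s=0$ unless $\nabla u$, $X$ and $E$ all
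vanish. In that case $g$ is Einstein, and hence has constant curvature. In
every other case, (\ref{allX}) applied to the flow starting at a small $s>0$
gives $V_{\Sigma_\beta}\le\int_{\Sigma_s}u^3<\int_\Sigma w^6$. The proof is
complete.

For a smooth flow, $X=0$ and $T=\beta$, integrating (\ref{squares}) also gives
the volume effect exactly:
\begin{align}
\nu_\Sigma=\av{\Psi_\beta(\R)}_\Sigma-\frac1{V_\Sigma}\int_0^\beta\!ds
\int_{u>0}\!u\,\Big[3|\nabla u|^2\quad&\nonumber\\
+\,2(\beta-s)\tilde\R^{ab}\tilde\R_{ab}\Big],&
\label{exact}
\end{align}
where $\tilde\R_{ab}$ is the trace--free Ricci tensor. In the backreaction
integral of \cite{dressed}, scalar curvature fluctuations and anisotropies
compete. Measured against the separate cells, they have the same sign.

\section{The Constrained Quartet}

Let $\varrho\ge0$ and $\Lambda\ge0$. The constraint (\ref{constraint}) then
says that negative curvature requires expansion or contraction:
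$\R_-\le\frac23\theta^2$. Hence $\kappa\le6H_*^2$, where
$H_*:=\av{|\theta/3|^3}_{\B^*}^{1/3}$, and (\ref{volume}) becomes
\begin{equation}
\nu\le\left(1+2\ell^2H_*^2\right)^{3/2}.
\label{hubblebound}
\end{equation}
This holds for any density contrast and any shear. For constant $\theta$ it
already follows from Hamilton's estimate. In general that estimate involves the
largest value of $|\theta|$ anywhere in $\Sigma$, whereas only a third moment
enters here.

Let $H$ and $\overline H$ be the bare and dressed Hubble parameters of a region
of mass $M$. As in \cite{dressed}, put $\Omega^M:=8\pi GM/(3V_\B H^2)$,
$\Omega^\Lambda:=\Lambda/(3H^2)$ and $\Omega^R:=-\av{\R}_\B/(6H^2)$, and define
the dressed parameters likewise. The kinematical backreaction supplies a fourth
parameter, which completes the sum to one. For $\Lambda>0$,
Eqs.~(\ref{hubblebound}) and (\ref{curvature}) give
\begin{align}
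\frac{\Omega^M}{\Omega^\Lambda}&\le\left(1+2\ell^2H_*^2\right)^{3/2}
\frac{\overline\Omega^M}{\overline\Omega^\Lambda},\nonumber\\
\nu^{2/3}\,\overline\Omega^R&\le H_*^2/\overline H^2 .
\end{align}

Consider the example of \cite{dressed}, in which curvature and kinematical
backreaction are neglected, $\overline\Omega^M=0.3$ and
$\overline\Omega^\Lambda=0.7$. Then $\Omega^M=0.3\nu/(0.7+0.3\nu)$. For
illustration, take $\ell=100\,h^{-1}$Mpc, and allow $H_*$ to be as large as
twice the Hubble constant, $H_*\le(1500\,h^{-1}{\rm Mpc})^{-1}$. We find
\begin{equation}
\nu\le1.014 ,\qquad \Omega^M\le0.303 .
\end{equation}
Even $\Omega^M=1/2$ would need $\nu=7/3$, and hence $\ell H_*>0.61$.

Suppose instead that $H_*$ is known only for the whole section. A region that
fills a fraction $f$ of $\Sigma$ has $\kappa\le6H_*^2f^{-2/3}$. If its volume
effect is $\nu>1$, then
\begin{equation}
f\le\left(\frac{2\ell^2H_*^2}{\nu^{2/3}-1}\right)^{3/2}.
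\end{equation}
With the numbers above, a region with $\nu\ge7/3$ fills at most $0.13\%$ of
space.

Earlier estimates were much larger. Hellaby \cite{hellaby} found discrepancies
of $10$--$30\%$ by matching spherical models to Friedmann models. Buchert and
Carfora \cite{quartet} obtained $\nu=\pi^2/6$ by comparing a hemisphere with a
Euclidean ball of equal radius. Neither estimate follows a region along the
flow. By (\ref{hubblebound}), the flow can produce $\nu=\pi^2/6$ only if
$\ell H_*>0.44$.

Our results are one--sided, and the bound on $\nu$ alone refers to a finite
smoothing length and a fixed unit of length. If the smoothed metric agrees with
the observer's homogeneous template to within a factor $1+\epsilon$, the bound
passes to the template with an extra factor $(1+\epsilon)^{3/2}$. We have not
bounded $\nu$ for a complete smoothing to a flat or spherical end state. Nor
have we treated the kinematical backreaction, the light cone, or a dressing of
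clock rates \cite{wiltshire}. What remains to be supplied for the spatial
bounds is the distribution of the bare curvature, which reconstructions of the
local density and velocity fields have begun to estimate \cite{galoppo}.

\end{document}
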